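\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fH}{\mathfrak H}
\newcommand{\sa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sP}{\mathsf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Mbar}{\overline M}
\newcommand{\vac}{|0\rangle}
\newcommand{\Xn}{X^{[n]}}

\begin{document}
\title[Extremal invariants of Hilbert schemes]
{Closed formulas for the extremal Gromov-Witten invariants of
the Hilbert schemes of points on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

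\begin{abstract}
By a reduction to the affine plane, we obtain closed formulas for all
genus-$0$ extremal Gromov-Witten invariants of the Hilbert scheme of $n$
points on a smooth projective surface. The surface, $n$, the degree and the
number of insertions are arbitrary. The extremal quantum product is given
by one generating series in the Heisenberg operators, and the invariants
are expressed through the characters of the symmetric groups.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $X$ be a smooth projective complex surface with canonical class $K_X$
and Euler class $e_X$. The Heisenberg operators $\fa_j(\alpha)$ of Nakajima
and Grojnowski \cite{Nak, Gro} describe the cohomology of the Hilbert
schemes $\Xn$. The curves contracted by the Hilbert-Chow map
$\rho: \Xn \to X^{(n)}$ are homologous to multiples $d\beta_n$ of one
primitive class, and the Gromov-Witten invariants in these classes are
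called {\it extremal}.

The $1$-point genus-$0$ extremal invariants were found in \cite{LQ1}.
Edidin, Li and Qin \cite{ELQ} computed the $2$-point and $3$-point
invariants of $(\PP^2)^{[3]}$ in terms of one sequence, which they
evaluated for $d \le 4$. Later, J.~Li and W.-P.~Li \cite{L-L} obtained the
$2$-point invariants for all $n$, and Hu and Qin \cite{H-Q} settled the
case $n=3$. For the affine plane, Okounkov and Pandharipande \cite{O-P}
computed the quantum multiplication by the divisor, and Pandharipande and
Tseng \cite{P-T} reconstructed the whole theory. Ruan's conjecture, which
describes the $3$-point series at the value $q=-1$ of the degree variable,
was proved in increasing generality by Cheong \cite{Che}, Li and Qin
\cite{LQ2}, and Nesterov \cite{Nes}. The last two papers also give
structure theorems in each degree. In \cite{LQ2} the $3$-point invariants
are written in terms of universal polynomials which are not evaluated. In
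\cite{Nes} all the invariants are written in terms of those of the plane
and of integrals over Fulton-MacPherson spaces. Even for the cup product,
complete Heisenberg formulas for the Chern character operators when
$K_X \ne 0$ are recent, due to Li and Shi \cite{L-S} and to Mozgovoy
\cite{Moz}.

The purpose of this paper is to give closed formulas for every $X$, $n$ and
$d$, and for any number of insertions. Cohomology has rational
coefficients. For $k \ge 3$ and $A_1, \ldots, A_k \in H^*(\Xn)$, let
$$
\Omega_k(A_1, \ldots, A_k) \in H^*(\Mbar_{0,k})[[q]]
$$
be the sum over $d \ge 0$ of $q^d$ times the Gromov-Witten class of degree
$d\beta_n$. Its integral is $\langle A_1, \ldots, A_k \rangle
= \sum_d \langle A_1, \ldots, A_k \rangle_{0, d\beta_n} q^d$. Invariants
with fewer insertions follow from the divisor equation. The {\it extremal
quantum product} on $H^*(\Xn)[[q]]$ is defined by
$\int_{\Xn} (A_1 \star A_2) A_3 = \langle A_1, A_2, A_3 \rangle$. For
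$j \ne 0$, put
$$
T_j = \frac j2 \cdot \frac{1+(-q)^j}{1-(-q)^j}, \qquad g_j = T_j - T_1.
$$

Our first result describes $\star$. Let $\cA$ be the ring of possibly
infinite sums of monomials of bounded degree in commuting variables $u_j$,
$j \in \mathbb Z \setminus \{0\}$, with coefficients in $\Q[[q]][K, e]$.
The {\it weight} of $u_{j_1} \cdots u_{j_r}$ is $j_1 + \cdots + j_r$. Let
$\oint$ be the projection to weight $0$. Let $\partial$ and $\sP$ be the
operators which vanish in weight $0$, and act in weight $j \ne 0$ as
multiplication by $j$ and by $j/(1-(-q)^j)$ respectively. For
$\alpha \in H^*(X)$, we turn weight-$0$ elements without constant term into
operators by
$$
\Op_\alpha \big( c(K,e) \, u_{j_1} \cdots u_{j_r} \big)
= -\fa_{j_1} \cdots \fa_{j_r} \big( \tau_*(c(K_X, e_X) \alpha) \big),
\qquad j_1 \le \cdots \le j_r,
$$
where $\tau: X \to X^r$ is the diagonal. Finally, put
$$
u = \sum_{j \ne 0} u_j, \qquad L = -\log(1-yu), \qquad R = \frac{y}{1-yu}.
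$$

\begin{theorem} \label{thm_ring}
Let $X$ be a smooth projective surface. Define $H_m \in \cA$ by
\begin{multline} \label{Hm}
\sum_{m \ge 2} H_m y^m = \oint \Big( L + K \, R \, \sP L
+ K^2 \, R \, \sP(R \, \sP L) \\
+ \frac{K^2}{2} (R \, \sP L)^2 - \frac{e}{12} R^3 \, \partial^2 u \Big),
\end{multline}
and put $\fH_m(\alpha) = \Op_\alpha(H_m)$. Then for every $n \ge 1$:
\par
{\rm (i)} $\fH_m(\alpha)$ acts on $H^*(\Xn)[[q]]$ as the extremal quantum
multiplication by the class $\fH_m(\alpha) 1_{\Xn}$;
\par
{\rm (ii)} these classes, for $2 \le m \le n+1$ and $\alpha \in H^*(X)$,
generate $(H^*(\Xn)[[q]], \star)$ as a $\Q[[q]]$-algebra.
\end{theorem}

As a sample, we extend the hardest $3$-point invariant in \cite{ELQ} to all
$n$. Write $\one = \exp(\fa_{-1}(1_X))\vac = \sum_n 1_{\Xn}$. An insertion
involving $\one$ stands for its component on $\Xn$.

\begin{corollary} \label{cor}
Let $n \ge 3$ and $A = \fa_{-n}(1_X)\vac$. Then
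$\langle \fa_{-3}(1_X) \one, A, A \rangle$ equals
$$
(-1)^{n-1} n^2 \int_X \left[ \Big( 3 g_n (g_n - T_2) + \frac{n^2-1}{4} \Big)
K_X^2 - \binom{n-1}{2} e_X \right].
$$
\end{corollary}

Our second result evaluates $\Omega_k$ on arbitrary Heisenberg monomials.
Consider the symmetric functions of degree $n$, with the Hall product
$(\, , \,)$, the power sums $p_\nu$ and the Schur functions $s_\lambda$.
Thus $(p_\nu, s_\lambda)$ is a character value of the symmetric group. Let
$c(\lambda)$ be the sum of the contents of $\lambda$. Define an operator
$V$ by
$$
V p_\nu = \Big( \sum_i \nu_i \, g_{\nu_i} \Big) p_\nu.
$$
We write operators as matrices in the Schur basis, and $V^{\rm diag}$ is
the diagonal part of $V$. For a matrix $Y = \sum_{d \ge 0} Y_d q^d$, let
$\mathcal I(Y)$ be the matrix with zero diagonal and
$$
\mathcal I(Y)_{\mu\lambda} = \sum_{d \ge 0}
\frac{(Y_d)_{\mu\lambda} \, q^d}{c(\mu) - c(\lambda) - dz}
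\qquad (\mu \ne \lambda),
$$
where the term $d=0$ is omitted if $c(\mu) = c(\lambda)$. Working modulo
$K^3$, put
\begin{equation} \label{ab}
\sa = \mathcal I(V), \quad
\sfb = \tfrac12 \mathcal I([V + V^{\rm diag}, \sa]), \quad
\phi_\lambda(z) = \exp(K \sa + K^2 \sfb) s_\lambda.
\end{equation}
We shall see that these are power series in $z$. Define $x_\lambda$ and
$l_{\lambda, j}$ by $(p_1^n/n!, \phi_\lambda(z))
= x_\lambda \exp(\sum_{j \ge 1} l_{\lambda, j} z^j)$, and set
\begin{multline} \label{tree}
\Theta(f_1, \ldots, f_k) = \sum_\Gamma \iota_{\Gamma *} \Bigg[
\prod_v \frac{\exp(-\sum_j l_{\lambda_v, j} \kappa_j)}{x_{\lambda_v}^{n(v)-2}}
\prod_{a=1}^k \big( f_a, \phi_{\lambda_{v(a)}}(\psi_a) \big) \\
\times \prod_{\text{edges } vv'} \frac{\delta_{\lambda_v, \lambda_{v'}}
- (\phi_{\lambda_v}(\psi), \phi_{\lambda_{v'}}(\psi'))}{\psi + \psi'} \Bigg].
\end{multline}
Here $\Gamma$ runs over the stable trees with $k$ legs and {\it at most two
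edges}, each vertex $v$ being labelled by a partition $\lambda_v$ of $n$.
The valence of $v$, counting legs, is $n(v)$, and the leg $a$ is attached
to $v(a)$. The map $\iota_\Gamma: \prod_v \Mbar_{0,n(v)} \to \Mbar_{0,k}$
is the gluing map, $\psi, \psi'$ are the cotangent classes at the two ends
of an edge, and the $\kappa_j$ are the Arbarello-Cornalba classes. For
$k=3$ the formula is simply
$$
\Theta(f_1, f_2, f_3) = \sum_{\lambda \vdash n} x_\lambda^{-1}
(f_1, \phi_\lambda(0)) (f_2, \phi_\lambda(0)) (f_3, \phi_\lambda(0)).
$$

Now take Heisenberg monomials with homogeneous $\alpha_i \in H^*(X)$:
\begin{equation} \label{monomials}
A_a = \prod_{i \in I_a} \fa_{-m_i}(\alpha_i) \vac \in H^*(\Xn),
\qquad I = I_1 \sqcup \cdots \sqcup I_k.
\end{equation}
Call a nonempty subset $B \subset I$ {\it balanced} if
$n_B = \sum_{i \in B \cap I_a} m_i$ does not depend on $a$. Let $\Pi(B)$ be
the set of partitions of $B$ into balanced blocks. For balanced $B$, let
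$\Theta_B$ be the value of (\ref{tree}), with $n_B$ in place of $n$, at
$f_a = \prod_{i \in B \cap I_a} p_{m_i}$. Let $\Theta_B^{j, r}$ be the
component in $H^{2r}(\Mbar_{0,k})[[q]]$ of the coefficient of $K^j$ in
\begin{equation} \label{cumulant}
\sum_{\pi \in \Pi(B)} (-1)^{n_B - |\pi|} (|\pi|-1)!
\prod_{B' \in \pi} \Theta_{B'}.
\end{equation}

\begin{theorem} \label{thm_all}
Let $X$ be a smooth projective surface, $n \ge 1$ and $k \ge 3$. Then
\begin{equation} \label{cluster}
\Omega_k(A_1, \ldots, A_k) = \sum_{\pi \in \Pi(I)} \pm \prod_{B \in \pi}
\int_X P_B(K_X, e_X) \prod_{i \in B} \alpha_i,
\end{equation}
where $\pm$ is the Koszul sign of reordering the $\alpha_i$ and, with
$r_B = (k-2)n_B + 2 - |B|$,
\begin{equation} \label{PB}
P_B(K_X, e_X) = \Theta_B^{0, r_B} + \Theta_B^{1, r_B-1} K_X
+ \Theta_B^{2, r_B-2} K_X^2 - \Theta_B^{0, r_B-2} e_X.
\end{equation}
\end{theorem}

Both theorems rest on the decomposition (\ref{cluster}), which is proved in
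Sect.~\ref{sect_prelim} with $P_B$ a connected invariant of the plane. It
is a variant of the reductions in \cite{LQ2, Nes}, and we give a direct
proof. It shows that a surface sees the theory of the plane only to second
order in $K$, and the main work is to solve the theory to that order. In
Sect.~\ref{sect_ring} we use the conservation laws of the classical
intermediate long wave (ILW) equation, which go back to Satsuma, Ablowitz
and Kodama \cite{SAK}. That the operator of \cite{O-P} is a quantum ILW
Hamiltonian is well known \cite{Lit, BSTV}. In Sect.~\ref{sect_all} we use
the Givental-Teleman theorem, as in \cite{P-T}, and compute the $R$-matrix
modulo $K^3$.

For $d>0$, the extremal invariants vanish in genus at least $2$ for
dimension reasons, and in genus $1$ they are given by the formula in
\cite[Theorem 2]{Nes} (see also \cite{IPT}). So Theorem~\ref{thm_all}
completes the evaluation of the primary extremal invariants in all genera.
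Curve classes which are not contracted by $\rho$ are not treated here.

\section{\bf Preliminaries} \label{sect_prelim}

\subsection{Heisenberg operators}

We follow the conventions of \cite{LQW}. The operators $\fa_{-j}(\alpha)$
with $j>0$ are the creation operators, $\fa_j(\alpha)$ is $(-1)^j$ times
the adjoint of $\fa_{-j}(\alpha)$, and
\begin{equation} \label{heis}
[\fa_i(\alpha), \fa_j(\beta)] = -i \, \delta_{i,-j} \int_X \alpha\beta.
\end{equation}
For a partition $\mu$, write $u_{\pm\mu} = \prod_i u_{\pm\mu_i}$ and
$\fa_{\pm\mu} = \prod_i \fa_{\pm\mu_i}$. Let $\cA_0 \subset \cA$ consist of
the elements of weight $0$ without constant term. For $F \in \cA_0$, let
$F^\flat = \sum_\mu c_\mu u_{-\mu}$ be the polynomial obtained by setting
$u_1 = -1$ and $u_j = 0$ for $j \ge 2$. By (\ref{heis}),
\begin{equation} \label{flat}
\Op_\alpha(F) \one
= -\sum_\mu \fa_{-\mu} \big( \tau_*(c_\mu(K_X, e_X) \alpha) \big) \one.
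\end{equation}

We need one result on the cup product \cite[Sect.~4]{LQW}. If $K_X = 0$
and $j \ge 0$, then the Chern character operator $\mathfrak G_j(\alpha)$,
which is an operator of cup product, is
\begin{equation} \label{lqw}
\mathfrak G_j(\alpha) = \Op_\alpha \oint \left( \frac{u^{j+2}}{(j+2)!}
- \frac{e}{24} \cdot \frac{j u^{j-1} \partial^2 u - 2u^j}{j!} \right).
\end{equation}
The constant term is discarded for $j=0$. We put $\mathfrak G_j = 0$ for
$j<0$.

\subsection{The Hilbert scheme of the affine plane} \label{subsect_plane}

For $X = \C^2$ we always use $(\C^*)^2$-equivariant cohomology, localized
to $\Q(t_1, t_2)$. We identify $K = -t_1-t_2$ and $e = t_1t_2$, so that
$\int_X \alpha = \alpha/e$. The Fock space is the ring of symmetric
functions, with $\fa_{-j}(1) = p_j$ and
\begin{equation} \label{pairing}
\int_{(\C^2)^{[n]}} p_\mu \cup p_\nu
= (-1)^{n} (-e)^{-\ell(\mu)} (p_\mu, p_\nu).
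\end{equation}
The operator $\Op_1(F)$ is $-1/e$ times the normally ordered substitution
\begin{equation} \label{subst}
u_{-j} = e \, p_j, \qquad u_j = -j \, \partial/\partial p_j \qquad (j>0)
\end{equation}
in $F$. In particular it determines $F$. Let $D$ be the first Chern class
of the tautological bundle $\mathcal O^{[n]}$, so that
$D \cdot \beta_n = 1$. Put
$$
h = \oint \frac{u^3}{6} + K \sum_{j>0} g_j \, u_{-j} u_j.
$$
The following facts are taken from Sections 2 and 3.4 of \cite{O-P}.
\begin{enumerate}
\item[(a)] Quantum multiplication by $D$ is $\Op_1(h)$.
\item[(b)] The virtual classes in positive degree are divisible by $K$.
\item[(c)] The classes of the fixed points are proportional to the Jack
polynomials with parameter $-t_1/t_2$, in which each $p_j$ is replaced by
$t_1 p_j$.
\end{enumerate}

\subsection{Natural classes on fibre powers}

A {\it family} is a smooth morphism $\cX \to S$ of relative dimension $2$
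between smooth quasi-projective schemes. Its fibres need not be proper or
connected. Products of families are taken over $S$. Fix a finite set $I$.
A {\it natural class} assigns to every family a class
$z(\cX) \in H^r(\cX^I)$, with $r$ fixed, compatibly with base change. This
is a cohomological version of Voisin's universally defined cycles
\cite{Voi}. Using finite-dimensional approximations to the Borel
construction, $z$ extends to torus-equivariant families.

For a set partition $\pi$ of $I$, consider the surface
$\bigsqcup_{B \in \pi} \C^2$ with the action of $((\C^*)^2)^\pi$. Restrict
$z$ to the component $\prod_{B \in \pi} (\C^2)^B$ of its $I$-th power, on
which the points indexed by $B$ lie in the $B$-th plane. The result is a
polynomial in the equivariant parameters, which we call $z_\pi$.

\begin{lemma} \label{natural}
If $z_\pi = 0$ for all $\pi \ne \{I\}$, then for every family, $z(\cX)$
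vanishes on the complement of the small diagonal. If also $z_{\{I\}} = 0$,
then $z = 0$.
\end{lemma}
\begin{proof}
Note first that if $z_\pi = 0$, then for any rank-$2$ bundles $E_B$ on $S$,
the class $z(\bigsqcup_B E_B)$ vanishes on $\prod_B (E_B)^B$. Indeed, after
a base change which is injective on cohomology (a flag bundle followed by
an affine bundle), the $E_B$ are sums of line bundles pulled back from
projective spaces.

Let $C_\pi \subset \cX^I$ be the locus where two points coincide exactly
when their indices lie in the same block of $\pi$. List the partitions as
$\pi_1, \pi_2, \ldots$ with a non-increasing number of blocks. Then
$U_j = C_{\pi_1} \cup \cdots \cup C_{\pi_j}$ is open, and
$i: C_{\pi_j} \to U_j$ is a closed embedding of smooth schemes. Put
$U_0 = \emptyset$ and $\pi = \pi_j$. Assume that $z_\pi = 0$ and that $z$
vanishes on $U_{j-1}$ for all families. It suffices to show that $z$
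vanishes on $U_j$ for all families.

Given $\cX \to S$, let $Y = \cX^\pi$, and let $Y^\circ \cong C_\pi$ be the
open subset of distinct points. Put
$$
S' = (Y \times \mathbb A^1) \setminus ((Y \setminus Y^\circ) \times \{0\}),
$$
with coordinate $t$ on $\mathbb A^1$. The family $\cX \times_S S' \to S'$
has tautological sections $x_B$, $B \in \pi$, which are disjoint over
$t=0$. Blow up their images over $t=0$, and remove the proper transform of
the divisor $t=0$. This deformation to the normal cone is a family
$\cX' \to S'$, equivariant for the $\C^*$ which scales $t$. Over $t \ne 0$
it is pulled back from $\cX$. Over $t=0$ it is
$\bigsqcup_B x_B^* T_{\cX/S}$, and $\C^*$ scales the fibres with nonzero
weight. The sections $x_B$ lift to $\cX'$ and give an equivariant map
$s: Y^\circ \times \mathbb A^1 \to C_\pi(\cX')$.

By the assumption and the Gysin sequence, $z(\cX')|_{U_j} = i_* w$ for an
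equivariant class $w$ on $C_\pi(\cX')$. Hence
$$
s^* i^* z(\cX') = s^* w \cdot s^* c_{\rm top}(N_i) \quad \text{in }
H^*_{\C^*}(Y^\circ \times \mathbb A^1) = H^*(Y^\circ)[\hbar].
$$
Both sides can be computed over $t=0$. There the left side vanishes by the
first paragraph, while $s^* c_{\rm top}(N_i)$ is a polynomial in $\hbar$
whose leading coefficient is a nonzero number. So $s^* w = 0$.

Choosing one element in each block gives a projection $p: \cX^I \to Y$.
Over $t=1$ we have $U_j(\cX') = U_j \times_S Y$ and
$C_\pi(\cX') = C_\pi \times_S Y$. The graph $U_j \to U_j \times_S Y$ of $p$
is transverse to $C_\pi \times_S Y$. The preimage of the latter is $C_\pi$,
on which the graph equals $s|_{t=1}$. Pulling back along the graph gives
$z(\cX)|_{U_j} = i_*(s^* w|_{t=1}) = 0$.
\end{proof}

\subsection{Reduction to the affine plane}

Fix $I$ and the $m_i$ as in (\ref{monomials}). For balanced $B \subset I$,
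let $\Omega_B$ be the class $\Omega_k$ of $(\C^2)^{[n_B]}$ with the
insertions $\prod_{i \in B \cap I_a} p_{m_i}$. Define $P_B$ recursively by
\begin{equation} \label{connected}
\Omega_B = \sum_{\pi \in \Pi(B)} \prod_{B' \in \pi} \frac{P_{B'}}{e}.
\end{equation}
Then $P_B$ is symmetric in $t_1, t_2$. Give $K$, $e$ and
$H^{2r}(\Mbar_{0,k})$ the degrees $1$, $2$ and $r$. Since $\Omega_B$ has
degree $kn_B - |B| - 2n_B$, the class $P_B$ is homogeneous of degree $r_B$.

\begin{proposition} \label{prop_cluster}
Each $P_B$ lies in $H^*(\Mbar_{0,k})[[q]][K, e]$. With these $P_B$, formula
{\rm (\ref{cluster})} holds for every smooth projective surface and for
$\C^2$.
\end{proposition}
\begin{proof}
For a family $\cX \to S$, the relative Hilbert scheme $\cX^{[n]}$ is smooth
over $S$. Consider the $k$-pointed genus-$0$ stable maps to its fibres
which are contracted by $\rho$ and have degree $d$ on $D$. They form an
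open substack of the stack of all stable maps to the fibres, and this
substack is proper over $\cX^{(n)}$. Its virtual class commutes with base
change \cite{B-F}. Pushing forward and summing with the weights $q^d$, we
get a cohomology class $G$ on $\Mbar_{0,k} \times (\cX^{[n]})^k$.

Let $\Gamma_a \subset \cX^{[n]} \times_S \cX^{I_a}$ be the closure of the
set of $(\xi, (x_i))$ with distinct $x_i$ and $\rho(\xi) = \sum_i m_i x_i$.
For a surface, this is the correspondence which sends
$\bigotimes_{i \in I_a} \alpha_i$ to $A_a$. It is proper over $\cX^{I_a}$.
Locally on $\cX^{I_a}$ in the analytic topology, it is a product with $S$,
so its class commutes with base change. Applying $\prod_a \Gamma_a$ to $G$
gives
$$
Z(\cX) \in H^*(\Mbar_{0,k}) \otimes H^*(\cX^I)[[q]],
$$
whose components are natural classes. For a projective surface and for
$\C^2$, we have $\Omega_k(A_1, \ldots, A_k)
= \int_{X^I} Z(X) \cdot \bigotimes_i \alpha_i$.

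The Hilbert scheme of a disjoint union of planes is a disjoint union of
products of Hilbert schemes of the plane. A connected curve lies in one
component, so $Z_\pi = 0$ unless $\pi \in \Pi(I)$. For $\pi \in \Pi(I)$,
Behrend's product formula \cite{Beh}, an identity of virtual classes whose
proof applies equivariantly, gives
\begin{equation} \label{product}
Z_\pi = \prod_{B \in \pi} e^{|B|} \Omega_B.
\end{equation}
Each factor here is taken in the equivariant parameters of its own plane.

By induction on $|I|$, assume that $P_B$ is a polynomial for $B \ne I$. For
$\pi \in \Pi(I)$ with $\pi \ne \{I\}$, let
$\Delta_\pi: \cX^\pi \to \cX^I$ be the partial diagonal, and put
$$
Z^\pi = \Delta_{\pi *} \prod_{B \in \pi} {\rm pr}_B^* \,
P_B \big( -c_1(T_{\cX/S}), c_2(T_{\cX/S}) \big).
$$
The polynomial $(Z^\pi)_{\pi'}$ vanishes unless $\pi$ refines $\pi'$. In
that case it is $\prod_{B \in \pi} e^{|B|-1} P_B$, each factor being taken
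in the parameters of the block of $\pi'$ containing $B$. By
(\ref{connected}) and (\ref{product}), the class
$z = Z - \sum_{\pi \ne \{I\}} Z^\pi$ satisfies
$$
z_{\pi'} = 0 \ \text{ for } \pi' \ne \{I\}, \qquad
z_{\{I\}} = e^{|I|-1} P_I.
$$
By Lemma~\ref{natural}, $z(\C^2)$ is pushed forward from the small
diagonal, so it is divisible by $e^{|I|-1}$. Hence $P_I$ is a polynomial,
and $Z^{\{I\}}$ is defined as well. Applying Lemma~\ref{natural} to
$z - Z^{\{I\}}$ yields $Z = \sum_{\pi \in \Pi(I)} Z^\pi$, which is
(\ref{cluster}).
\end{proof}

\section{\bf $3$-point genus-$0$ extremal invariants of $\Xn$}
\label{sect_ring}

We first show that the multiplication operators in question come from
universal elements of $\cA_0$. Modulo $e$, these are conserved quantities
of the ILW equation, which we determine. The term linear in $e$ is then
read off from a K3 surface.

\subsection{The shape of the multiplication operators}

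\begin{lemma} \label{local}
For every $H \in \cA_0$ there is $F \in \cA_0$ with the following property.
If $X$ is a smooth projective surface or $\C^2$, and $\alpha \in H^*(X)$,
then quantum multiplication by $\Op_\alpha(H)\one$ is equal to
$\Op_\alpha(F)$. Moreover, $F^\flat = H^\flat$.
\end{lemma}
\begin{proof}
By (\ref{flat}), it suffices to treat multiplication by
$A_1 = \fa_{-\mu}(\tau_*\alpha)\one$ for a nonempty partition $\mu$. Let
$A_2, A_3$ be as in (\ref{monomials}), and expand
$\langle A_1, A_2, A_3 \rangle$ by Proposition~\ref{prop_cluster}. The set
$I_1$ consists of the parts of $\mu$ and of $N = n - |\mu|$ further
indices, coming from $\fa_{-1}(1_X)^N/N!$.

Suppose that $r$ blocks of $\pi$ contain parts of $\mu$. Let their union
contain $N'$ of the further indices, and meet $I_2, I_3$ in $J_2, J_3$. By
the excess intersection formula for $\tau_*\alpha$, these blocks together
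contribute
$$
\int_X \alpha \, e_X^{\ell(\mu)-r} \prod_B P_B \prod_{i \in J_2 \cup J_3} \alpha_i.
$$
Let $A_a'$ be $A_a$ with the factors indexed by $J_a$ deleted. Since
$\binom{N}{N'}/N! = 1/(N'!(N-N')!)$, summing over the choice of the $N'$
indices and over the remaining blocks gives $1/N'!$ times
$\langle \one, A_2', A_3' \rangle = \int A_2' A_3'$. Therefore
\begin{equation} \label{wick}
\langle A_1, A_2, A_3 \rangle = \sum_{J_2, J_3} \pm
\int_X \Big( \alpha \, F_{\nu, \nu'}(K_X, e_X)
\prod_{i \in J_2 \cup J_3} \alpha_i \Big) \cdot \int A_2' A_3'.
\end{equation}
Here $\nu, \nu'$ are the partitions formed by the $m_i$ with $i$ in
$J_2, J_3$ respectively, and $|\nu| = |\nu'| > 0$. The polynomial
$F_{\nu,\nu'}$ depends only on $\mu, \nu, \nu'$. It has degree
$|\mu| + \ell(\mu) - \ell(\nu) - \ell(\nu')$, so it vanishes when
$\ell(\nu) + \ell(\nu')$ is large.

By (\ref{heis}), the part of (\ref{wick}) with given $\nu, \nu'$ equals
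$$
\int_{\Xn} \big( \fa_{-\nu'} \fa_\nu (\tau_*(\alpha F_{\nu,\nu'})) A_2 \big) A_3
$$
times a rational number depending only on $\nu, \nu'$. This gives $F$. The
last assertion follows by applying $\Op_1(F)$ to $\one$ for $X = \C^2$.
\end{proof}

\subsection{Conserved quantities}

Define a weight-preserving derivation $F \mapsto \dot F$ of $\cA$ by
\begin{equation} \label{flow}
\dot u_j = j \frac{\partial h}{\partial u_{-j}}
= j \Big( K g_j u_j + \frac12 \sum_{a+b=j} u_a u_b \Big).
\end{equation}
This is the periodic ILW equation. The operators (\ref{subst}) satisfy
$[u_j, u_{-j}] = -je$. So by Wick's theorem, on the plane,
\begin{equation} \label{commutator}
[\Op_1(F), \Op_1(h)] = \Op_1(F_1) \quad \text{with} \quad
F_1 \equiv \dot F \pmod e.
\end{equation}

The next lemma is a periodic form of the B\"acklund transformation of
\cite{SAK}.

\begin{lemma} \label{conserved}
Let $W \in y\cA[[y]]$ be the unique solution of
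$$
1 - \exp(-W) = y(u + K \sP W).
$$
Then $\oint \dot W = 0$, and
\begin{equation} \label{expand}
W \equiv L + K R \, \sP L + K^2 R \, \sP(R \, \sP L)
+ \frac{K^2}{2} (R \, \sP L)^2 \pmod{K^3}.
\end{equation}
\end{lemma}
\begin{proof}
The equation is equivalent to $W = L - \log(1 - K R \, \sP W)$, and
iterating this gives (\ref{expand}).

Write $F' = \partial F$, and consider the derivation
$\delta F = \dot F + K T_1 F'$. It commutes with $\sP$, and
$\oint \delta W = \oint \dot W$. Since $j/(1-(-q)^j) = T_j + j/2$,
$$
\delta u = u u' + K \sP u' - \frac K2 u''.
$$
We now invert $y$ and $q$. Put $\varphi = \sP W$ and $E = \exp(-W)/y$. Then
$$
y^{-1} - K\varphi = E + u, \qquad E' = -EW', \qquad E'' = E(W'^2 - W'').
$$
Applying $\delta$ to the first identity gives
$(E - K\sP)\delta W = \delta u$. The operator $E - K\sP$ is injective,
because $y(E - K\sP) \equiv 1$ modulo $y$.

Let $\sigma$ be the ring automorphism which acts in weight $j$ by $(-q)^j$.
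Then $(1-\sigma)\sP = \sP(1-\sigma) = \partial$, and in particular
$\sigma\varphi = \varphi - W'$. Put
$$
f = y^{-1}\varphi - \frac K2 (\varphi^2 + \varphi') - \sP u.
$$
We find $(1-\sigma)f = (E+u)W' + \frac K2 (W'^2 - W'') - u'$. Using also
$K\varphi' = -E' - u'$, we get
\begin{align*}
E \cdot (1-\sigma) f &= -(E+u)E' + \frac K2 E'' - Eu', \\
K \sP (1-\sigma) f = K f' &= -(E+u)(E'+u') + \frac K2 (E''+u'') - K \sP u'.
\end{align*}
The difference of these two lines is $\delta u$. Hence
$\delta W = (1-\sigma)f$, which has no term of weight $0$.
\end{proof}

\begin{lemma} \label{unique}
Suppose that $F \in \cA_0$ does not involve $e$, and that $\dot F = 0$ and
$F^\flat = 0$. Then $F = 0$.
\end{lemma}
\begin{proof}
On the polynomial ring in $v_1, v_2, \ldots$ over the field $\Q((q))(K)$,
consider the derivation
$$
\mathcal D v_j = j \Big( K g_j v_j
+ \frac12 \sum_{a+b=j, \ a,b>0} v_a v_b \Big).
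$$
Put $\epsilon_\mu = \sum_i \mu_i g_{\mu_i}$. Then
$\mathcal D v_\mu - K \epsilon_\mu v_\mu$ is a combination, with positive
rational coefficients, of the monomials obtained by splitting one part of
$\mu$. The functions $g_2, g_3, \ldots$ are linearly independent over $\Q$,
since $g_j$ has a pole where $-q$ is a primitive $j$-th root of unity, and
the earlier ones do not. So the $\epsilon_\mu$ with $|\mu|$ fixed are
distinct. Thus there is a unique eigenvector $w_j = v_j + \cdots$ of weight
$j$ with eigenvalue $K\epsilon_{(j)}$. The products
$w_\mu = \prod_i w_{\mu_i}$ form a basis of eigenvectors with eigenvalues
$K \epsilon_\mu$.

The coefficient of $v_1^j$ in $w_j$ is $K^{1-j}$ times a sum over the
chains of splittings $(j) = \mu^1, \mu^2, \ldots, \mu^j = (1^j)$. Each term
is a positive number divided by
$\prod_{i \ge 2} (\epsilon_{(j)} - \epsilon_{\mu^i})$. At $q=0$ we have
$\epsilon_\mu = \sum_i \binom{\mu_i}{2}$, so all these factors are
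positive. Hence the coefficient is nonzero, and
\begin{equation} \label{nonzero}
w_\mu(-1, 0, 0, \ldots) \ne 0 \quad \text{for all } \mu.
\end{equation}

Call $|\nu| = |\nu'|$ the size of a monomial $u_{-\nu'}u_\nu$. Suppose that
$F \ne 0$, and let $F_N$ be its nonzero part of smallest size $N$. The
terms of (\ref{flow}) with $ab<0$ increase the size, and the others
preserve it. So $\dot F = 0$ implies
$(\mathcal D_+ - \mathcal D_-)F_N = 0$, where $\mathcal D_\pm$ is
$\mathcal D$ acting on the variables $v_j = u_{\pm j}$. Therefore
$$
F_N = \sum_{\mu \vdash N} c_\mu \, w_\mu(u_1, u_2, \ldots) \,
w_\mu(u_{-1}, u_{-2}, \ldots).
$$
Now $F_N^\flat$ is the part of $F^\flat$ of weight $-N$, so it vanishes. By
(\ref{nonzero}) all the $c_\mu$ are zero, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_ring}}

(i) Let $\widetilde H_m$ be the coefficient of $y^m$ in
$\oint (W - \frac{e}{12} R^3 \partial^2 u)$. By (\ref{expand}),
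$\widetilde H_m \equiv H_m$ modulo $K^3$. So
$\Op_\alpha(\widetilde H_m) = \fH_m(\alpha)$ on every projective surface.
Let $F$ be attached to $\widetilde H_m$ by Lemma~\ref{local}. It suffices
to prove that $F - \widetilde H_m$ lies in the ideal $(Ke, e^2)$.

On the plane, $\Op_1(F)$ is an operator of quantum multiplication, so it
commutes with $D\star = \Op_1(h)$. By (\ref{commutator}), $\dot F \equiv 0$
modulo $e$. The same holds for $\widetilde H_m$ by Lemma~\ref{conserved}.
Since $F^\flat = \widetilde H_m^\flat$, Lemma~\ref{unique} shows that
$F \equiv \widetilde H_m$ modulo $e$. Hence
$$
F - \widetilde H_m \equiv e \, G \pmod{(Ke, e^2)}
$$
where $G \in \cA_0$ has coefficients in $\Q[[q]]$.

Now let $X$ be a K3 surface. Then $\Xn$ is holomorphic symplectic, so
$\star$ is the cup product. We have
$$
H_m|_{K=0} = \oint \Big( \frac{u^m}{m}
- \frac{(m-1)(m-2)}{24} \, e \, u^{m-3} \partial^2 u \Big).
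$$
By (\ref{lqw}), $\fH_m(1_X) = (m-1)! \, \big( \mathfrak G_{m-2}(1_X)
- \frac{1}{12} \mathfrak G_{m-4}(e_X) \big)$. This is an operator of cup
product, so it is the multiplication by $\fH_m(1_X)\one$, namely
$\Op_{1_X}(F)$. Thus $\Op_{e_X}(G) = 0$. Here $e_X = 24x$ for the class $x$
of a point, and the operators
$\prod_i \fa_{-\nu_i'}(x) \prod_i \fa_{\nu_i}(x)$ are independent, as one
sees by applying them to monomials in the $\fa_{-j}(1_X)$. So $G = 0$,
which proves (i).

(ii) Grade $H^*(\Xn)$ by the number of factors in a Heisenberg monomial.
Every monomial of $H_m$ has degree at most $m$ in the $u_j$, and those of
degree $m$ come from $\oint u^m/m$. Hence $\fH_m(\alpha)$ lowers the
grading by at most $m-2$, and the part which lowers it by $m-2$ is
$$
\mathfrak J_m(\alpha) = -\sum_{j_1, \ldots, j_{m-1} > 0}
\fa_{-j_1 - \cdots - j_{m-1}} \fa_{j_1} \cdots \fa_{j_{m-1}}(\tau_*\alpha).
$$
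Let $\mathfrak m$ be a product of $r$ creation operators. By (\ref{heis}),
$$
\mathfrak J_m(\alpha) \, \mathfrak m \one
= (-1)^m \fa_{-(m-1)}(\alpha) \, \mathfrak m \one + \cdots,
$$
where the omitted terms are products of at most $r$ creation operators
applied to $\one$. By induction on $r$, the monomials in the
$\mathfrak J_m(\alpha)$ applied to $1_{\Xn}$ span $H^*(\Xn)$. Only
$m \le n+1$ occurs, since the other $\mathfrak J_m$ vanish on $H^*(\Xn)$.
Choose a basis among these vectors. Replacing each $\mathfrak J_m$ by
$\fH_m$ changes it by a unitriangular matrix over $\Q[[q]]$, so the result
is again a basis. Now (ii) follows from (i). \qed

\subsection{Proof of Corollary~\ref{cor}}

Put $\mathsf T = \sP - \partial/2$, which acts in weight $j \ne 0$ by
$T_j$. From (\ref{Hm}) we read off $h = \frac12 H_3 - T_1 K H_2$ and
$$
H_4 = \oint \Big( \frac{u^4}{4} + \frac32 K u^2 \, \mathsf T u
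+ \frac32 K^2 (\mathsf T u)^2 + \frac{K^2 - 2e}{8} \, u \, \partial^2 u \Big).
$$
The coefficient of $u_{-j}u_j$ in $H_4$, evaluated on $X$, is
$\gamma_j = 3T_j^2 K_X^2 + j^2 (K_X^2 - 2e_X)/4$. By (\ref{flat}),
$\fH_4(1_X)\one$ equals
$$
\Big( \fa_{-3}(1_X) - \frac32 \fa_{-1}\fa_{-1}(\tau_* 1_X)
- \frac32 (T_2 + 2T_1) \fa_{-2}(K_X) + \fa_{-1}(\gamma_1) \Big) \one.
$$
Apply the functional $\langle \, \cdot \,, A, A \rangle/((-1)^{n-1}n^2)$.
In the matrix element of $\Op_\alpha(F)$ between $A$ and $A$, only the
monomial $u_{-n}u_n$ contributes. So by Theorem~\ref{thm_ring},
$\fH_4(1_X)\one$ gives $\int_X \gamma_n$, and
$\fa_{-2}(K_X)\one = -2\Op_{K_X}(h)\one$ gives $-2g_n \int_X K_X^2$. The
classes $\fa_{-1}\fa_{-1}(\tau_* 1_X)\one$ and $\fa_{-1}(\gamma_1)\one$ are
pulled back from $X^{(n)}$, so they act by cup product. They give
$(n-1)\int_X e_X$ and $\int_X \gamma_1$. Hence $\fa_{-3}(1_X)\one$ gives
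$$
\int_X \Big( \gamma_n - \gamma_1 + \frac32 (n-1) e_X
- 3(T_2 + 2T_1) g_n K_X^2 \Big).
$$
Since $T_n^2 - T_1^2 = g_n(g_n + 2T_1)$, this is the stated formula. \qed

\medskip
For $X = \PP^2$ and $n=3$, we have $g_3 = (1-q^2)/(1-q+q^2)$, and the terms
of positive degree in Corollary~\ref{cor} are
$$
243 \, g_3 (g_3 - T_2) = 243q - 486q^2 - 1458q^3 - 972q^4 + \cdots.
$$
These four coefficients agree with Theorem 1.2 (iv) and Proposition 1.3 of
\cite{ELQ}, which were obtained by a different method.

\section{\bf Computation of $\Omega_k(A_1, \ldots, A_k)$} \label{sect_all}

By Proposition~\ref{prop_cluster}, it remains to find the terms of $P_B$ of
degree at most $2$ in $K$ and $e$. Since $P_B$ is homogeneous, we may set
$e=-1$. So in this section $X = \C^2$ and
$$
t_1 = t, \qquad t_2 = -t^{-1}, \qquad K = t^{-1} - t,
\qquad t \in 1 + K\Q[[K]].
$$
By (\ref{pairing}), the classes $(-1)^n \Omega_k$ are the genus-$0$ part of
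a cohomological field theory whose metric is the Hall product and whose
unit is $p_1^n/n!$. They have coefficients in $\Q[[K,q]]$ by
Proposition~\ref{prop_cluster}. By fact (a) of
subsection~\ref{subsect_plane},
\begin{equation} \label{D}
D\star = -C + KV,
\end{equation}
where $C$ is the cut-and-join operator, $Cs_\lambda = c(\lambda)s_\lambda$.

\subsection{The classical idempotents}

Let $\ell$ be the self-adjoint operator $p_\mu \mapsto \ell(\mu)p_\mu$. By
fact (c), the idempotents at $q=0$ are proportional to the vectors
$t^\ell J_\lambda$, where $J_\lambda$ is the monic Jack polynomial with
parameter $t^2$. Recall from \cite[VI.10]{Mac} that $J_\lambda$ is a
combination of the $s_\mu$ with $\mu \le \lambda$ in the dominance order,
and that it equals $s_\lambda$ at $t=1$. Normalizing these vectors, we get
the columns of an orthogonal matrix
$$
U = \exp(K U_1 + K^2 U_2 + \cdots)
$$
over $\Q[[K]]$, with antisymmetric $U_i$. In particular, the quantum
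product is split semisimple modulo $(K,q)$, with normalized idempotents
$s_\lambda$.

Different partitions can have the same $c(\lambda)$, so (\ref{D}) leaves
some entries of $U_2$ undetermined at this order. The next lemma supplies
them.

\begin{lemma} \label{resonance}
If $c(\mu) = c(\lambda)$, then
$(U_1)_{\mu\lambda} = (U_2)_{\mu\lambda} = 0$.
\end{lemma}
\begin{proof}
We may assume $\mu \ne \lambda$. Since $c$ is strictly increasing in the
dominance order, $\mu$ and $\lambda$ are incomparable. The matrix
$t^{-\ell}U$ is triangular for the dominance order, so its inverse
transpose $t^\ell U$ is triangular for the opposite order. Hence both have
zero entries at $(\mu,\lambda)$ and $(\lambda,\mu)$. As
$\log t = -K/2 + O(K^3)$, their average is
$$
1 + K U_1 + K^2 \Big( U_2 + \frac12 U_1^2 + \frac18 \ell^2 \Big) + O(K^3).
$$
Since $U_2$ is antisymmetric, while $U_1^2$ and $\ell^2$ are symmetric, the
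lemma follows.
\end{proof}

\subsection{The summation over stable trees}

A {\it gauge matrix} is the exponential of a diagonal matrix over
$\Q[[K,q,z]]$ which is odd in $z$. We write $\Phi^*$ for the transpose of
$\Phi$.

\begin{lemma} \label{teleman}
There is a matrix $\Phi(z)$ over $\Q[[K,q,z]]$ with $\Phi(-z)^*\Phi(z) = 1$
such that:
\begin{enumerate}
\item[{\rm (i)}] $(-1)^n\Omega_k(f_1, \ldots, f_k)$ is the sum
{\rm (\ref{tree})}, taken over all stable trees, with $\Phi(z)s_\lambda$ in
place of $\phi_\lambda(z)$;
\item[{\rm (ii)}] the operator
$\Phi^{-1} \circ (zq\partial_q + D\star) \circ \Phi$ is diagonal;
\item[{\rm (iii)}] $\Phi|_{K=0}$ and $U^{-1}\Phi|_{q=0}$ are gauge
matrices.
\end{enumerate}
These properties persist if $\Phi$ is multiplied on the right by a gauge
matrix.
\end{lemma}
\begin{proof}
Let $\star_{\mathbf t}$ be the big quantum product at a formal point
$\mathbf t$. For a constant vector $v$, let
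$\nabla_v = z\partial_v + v\star_{\mathbf t}$. By Hensel's lemma, the
normalized idempotents of $\star_{\mathbf t}$ are defined over
$\Q[[K,q,\mathbf t]]$. So are the canonical coordinates $\xi_\lambda$,
which form a coordinate system over $\Q[[K,q]]$.

By \cite{Giv}, there is a power series $\Phi(\mathbf t, z)$ in $z$, whose
columns at $z=0$ are the normalized idempotents, such that
$$
\Phi(\mathbf t, -z)^*\Phi(\mathbf t, z) = 1, \qquad
\Phi^{-1} \circ \nabla_v \circ \Phi
= z\partial_v + {\rm diag}(\partial_v \xi_\lambda).
$$
It is unique up to a right factor which is independent of $\mathbf t$ and
is the exponential of a diagonal matrix odd in $z$. The recursion which
constructs it uses only ring operations, and differentiation and
integration in the $\xi_\lambda$. So we may take it over
$\Q[[K,q,\mathbf t,z]]$. Put $\Phi(z) = \Phi(0,z)$.

Teleman's theorem \cite{Tel}, applied to this theory as in \cite{P-T}, says
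that for one choice of the diagonal factor, the theory is obtained from its
degree-$0$ part in $H^*(\Mbar_{g,k})$ by the action of the $R$-matrix
$\Phi(-z)\Phi(0)^{-1}$. By Mumford's formula, changing the diagonal factor
inserts characteristic classes of the Hodge bundle at the vertices. These
are trivial in genus $0$, so there every choice gives the same classes. The
action is the graph sum of \cite[Sect.~2]{PPZ}. In the basis of normalized
idempotents, its leg and edge terms are those of (\ref{tree}). With
$x(z) = (p_1^n/n!, \Phi(z)s_\lambda)$, the term of a vertex of valence $N$
labelled by $\lambda$ is
$$
\sum_{m \ge 0} \frac{x(0)^{2-N-m}}{m!} \, \pi_{m*}
\prod_{i=N+1}^{N+m} \psi_i \big( x(0) - x(\psi_i) \big),
$$
where $\pi_m$ forgets the last $m$ points. By the formula for these
push-forwards in terms of $\kappa$-classes \cite{KMZ}, this is the vertex
term of (\ref{tree}). This proves (i).

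By the divisor equation, $\eta = q\partial_q - \partial_D$ commutes with
every $\nabla_v$. Write $\Phi^{-1} \circ \eta \circ \Phi = \eta + M$. For
$\mu \ne \lambda$, the commutation relation reads
$$
z \partial_v M_{\mu\lambda}
= \partial_v(\xi_\lambda - \xi_\mu) \, M_{\mu\lambda}.
$$
Looking at the lowest power of $z$, we get $M_{\mu\lambda} = 0$. So
$z\eta + \nabla_D = zq\partial_q + D\star_{\mathbf t}$ becomes diagonal,
and setting $\mathbf t = 0$ gives (ii).

At $q=0$, and by fact (b) also at $K=0$, the product $\star_{\mathbf t}$ is
the cup product. There the constant matrix of normalized idempotents solves
the equations for $\Phi$, and (iii) follows from uniqueness. Finally, the
whole argument applies to any choice of $\Phi(\mathbf t, z)$, which gives
the last assertion.
\end{proof}

\subsection{Computation of $\Phi$ modulo $K^3$}

We fix the gauge as in the Schrieffer-Wolff transformation of perturbation
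theory.

\begin{lemma} \label{Phi}
We can choose $\Phi$ so that $\Phi \equiv \exp(K\sa + K^2\sfb)$ modulo
$K^3$, with $\sa$ and $\sfb$ as in {\rm (\ref{ab})}.
\end{lemma}
\begin{proof}
By Lemma~\ref{teleman}~(iii), we may assume that $\Phi \equiv 1$ modulo
$K$. Write $\log \Phi = K\Phi_1 + K^2\Phi_2 + \cdots$. Since
$\Phi(-z)^*\Phi(z) = 1$, the diagonal entries of the $\Phi_i$ are odd in
$z$. After multiplying by two further gauge matrices, congruent to $1$
modulo $K$ and $K^2$ respectively, we may assume that $\Phi_1$ and $\Phi_2$
have zero diagonal.

Put $\nabla = C - zq\partial_q$. By (\ref{D}) and Lemma~\ref{teleman}~(ii),
$\Phi^{-1} \circ (\nabla - KV) \circ \Phi$ is diagonal. Its coefficients of
$K$ and $K^2$ are
$$
[\nabla, \Phi_1] - V \qquad \text{and} \qquad
[\nabla, \Phi_2] - [V, \Phi_1] + \tfrac12 [[\nabla, \Phi_1], \Phi_1].
$$
Thus $[\nabla, \Phi_1] = V - V^{\rm diag}$, and $[\nabla, \Phi_2]$ is the
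off-diagonal part of $\frac12 [V + V^{\rm diag}, \Phi_1]$. The operator
$[\nabla, \, \cdot \,]$ multiplies the coefficient of $q^d$ in the entry
$(\mu,\lambda)$ by $c(\mu) - c(\lambda) - dz$. So these two equations
determine all the coefficients of $\Phi_1$ and $\Phi_2$, except those with
$d=0$ and $c(\mu) = c(\lambda)$.

At $q=0$, the matrix $\Phi$ is $U$ times a gauge matrix. Since $\Phi_1$,
$\Phi_2$, $U_1$ and $U_2$ have zero diagonal, comparing the coefficients of
$K$ and then of $K^2$ shows that this gauge matrix is $1$ modulo $K^3$. So
$\Phi_i|_{q=0} = U_i$ for $i=1,2$, and the exceptional coefficients vanish
by Lemma~\ref{resonance}. Hence $\Phi_1 = \sa$ and $\Phi_2 = \sfb$.
\end{proof}

In particular, $\sa$ and $\sfb$ are power series in $z$, and modulo $K^3$
the numerators of the edge terms in (\ref{tree}) are divisible by
$\psi + \psi'$.

\subsection{Proof of Theorem~\ref{thm_all}}

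Choose $\Phi$ as in Lemma~\ref{Phi}. Every edge term is then divisible by
$K$, so trees with more than two edges do not contribute modulo $K^3$. By
Lemma~\ref{teleman}~(i) and (\ref{connected}),
$$
\Theta_B \equiv (-1)^{n_B} \Omega_B|_{e=-1}
= \sum_{\pi \in \Pi(B)} \prod_{B' \in \pi} (-1)^{n_{B'}-1} P_{B'}(K,-1)
\pmod{K^3}.
$$
Apply M\"obius inversion on set partitions, giving unbalanced sets the
value $0$. It shows that $P_B(K,-1)$ is congruent to (\ref{cumulant})
modulo $K^3$.

By Proposition~\ref{prop_cluster}, $P_B$ is a homogeneous polynomial of
degree $r_B$. So its coefficient of $K^j e^i$ lies in
$H^{2(r_B-j-2i)}(\Mbar_{0,k})[[q]]$, and for $j \le 2$ it equals
$(-1)^i \Theta_B^{j, \, r_B-j-2i}$. On a projective surface only the
monomials $1$, $K$, $K^2$ and $e$ survive. This gives (\ref{PB}), and
(\ref{cluster}) holds by Proposition~\ref{prop_cluster}. \qed

\end{document}
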